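\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\title[Moishezon twistor spaces with $\mathbf C^*$-action]
{The structure of Moishezon twistor spaces with $\mathbf C^*$-action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Cs}{\mathbf C^*}
\newcommand{\T}{\mathscr T}
\newcommand{\K}{\mathscr K}
\newcommand{\I}{\mathscr I}
\newcommand{\OO}{\mathscr O}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{\noindent Proof. }
\newcommand{\proofend}{\hfill$\square$\bigskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\begin{document}

\begin{abstract}
We study arbitrary Moishezon twistor spaces with a $\Cs$-action, making no
assumption on the action or on the divisors they contain. We prove that such a
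space always has a real, invariant, irreducible half-anticanonical divisor.
We then show that its minitwistor space is a hypersurface in a weighted
projective 3-space, whose equation is a deformation of a Kleinian singularity of
type $A_{2k-1}$, $D_{k+2}$ or $E_6$. Outside subsets of codimension two, the
twistor space is an affine conic bundle of LeBrun's form over this surface.
Each of the types $A$, $D$ and $E_6$ occurs.
\end{abstract}

\maketitle

\section{Introduction}

C.\,LeBrun \cite{LB91} constructed self-dual metrics with $U(1)$-symmetry on
$n\CP^2$ whose twistor spaces are modifications of conic bundles over
$\CP^1\times\CP^1$. The base is the space of $\Cs$-orbits, that is, a
minitwistor space \cite{H82,JT85}. N.\,Honda \cite{Hon09} found twistor spaces of
the same shape with the quadric replaced by a singular quartic surface, and
later obtained an infinite series of such surfaces \cite{Hon10}. It is natural to
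ask whether every Moishezon twistor space with $\Cs$-action has this shape, and
which surfaces can serve as the base.

Until now, answers have required a further hypothesis. One possibility is to
restrict the action: semi-free actions lead to LeBrun metrics \cite{LB93}, and
actions of a 2-torus lead to Joyce metrics \cite{F00}. The other is to assume
that the system $|F|$, where $F=(-1/2)K_Z$, has suitable members. The analysis
in \cite{Hon09,Hon10} starts from a prescribed member. The classification of
Moishezon twistor spaces in \cite{P92,CK98,Kr99,Hon23} requires $|F|$ to be at
least a pencil. The obstacle to a general theory is that $\chi(F)=10-2n$, so
that for $n\ge5$ the Riemann--Roch formula does not produce a single member.
Whether a Moishezon twistor space must have one is not known (see
\cite[\S1.1]{Hon23}).

In this paper we treat all Moishezon twistor spaces $Z$ with $\Cs$-action.
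We first prove that {\em $|F|$ always has a real invariant irreducible member}
(Theorem \ref{thm-1}). We then determine the ring
$R=\bigoplus_mH^0(mF)^{\Cs}$. It always has four generators $s,z,y,x$ and one
relation, and {\em the minitwistor space $\T=\operatorname{Proj}R$ is one of the
following surfaces} (Theorem \ref{thm-2}):
\begin{equation}\label{ADE}
\begin{array}{lll}
A_{2k-1}:& xy=q_{2k}(s,z) &\text{in }\mathbf P(1,1,k,k),\\[1mm]
D_{k+2}:& x^2+zy^2+c\,s^{k+2}y=q_{k+1}(s^2,z)&\text{in }\mathbf P(1,2,k,k+1),\\[1mm]
E_6:& x^2+y^3+s^2y\,q_2(s^3,z)=q_4(s^3,z)&\text{in }\mathbf P(1,3,4,6).
\end{array}
\end{equation}
Here the weights are those of $(s,z,y,x)$, $q_d$ is a binary form of degree $d$,
and $c$ is a constant. We have $k\ge1$ in the first line and $k\ge2$ in the
second. Finally, {\em $Z$ is isomorphic in codimension one to an affine conic
bundle $\xi\eta=\prod p_j^{d_j}$ over $\T$}, where the curves $\{p_j=0\}$ are
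real (Theorem \ref{thm-3}). LeBrun's quadric has type $A_1$, the quartic of
\cite{Hon09} has type $A_3$, and all the surfaces of \cite{Hon10} have type $A$.
Deformations of Kleinian singularities also appear as minitwistor spaces in
N.\,Hitchin's study of ALE spaces \cite{H24}. There the finite group is part of
the data, whereas here it comes out of the argument.

Section 2 collects the properties of the fixed points and of $R$ that we need.
The essential one is that, because of the real structure, $R$ contracts no
divisor to a point.

Section 3 proves Theorem \ref{thm-1}. In the holomorphic Lefschetz formula for
the invariant part of $\chi(F)$, the negative terms come from fixed points of
one particular kind. Following the flow backward from such a point, we obtain
a chain of base curves of $R$. There are two sorts of chains. A vanishing theorem
cancels the terms belonging to the first sort. An intersection number on a
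rational surface shows that the second sort are too few to cancel the positive
terms.

In Section 4 we construct $\T$ and apply adjunction to the image of the
invariant divisor. This gives a spherical orbifold structure on $\CP^1$, from
which the equations \eqref{ADE} follow. The real structure excludes $E_7$
and $E_8$.

In Section 5 we show that the types $D$ and $E_6$ occur, the latter on $n\CP^2$
for every $n\ge5$, and we compare the results with the known examples.

\bigskip\noindent
{\bf Notations and Conventions.}
$Z$ is the twistor space of a compact connected self-dual manifold $M$, and
$\sigma$ is its real structure. We write $\ol D=\sigma(D)$. The degree of a
divisor is its intersection number with a twistor line; it is positive for
non-zero effective divisors. Members of $|F|$ are called fundamental divisors.
A $\Cs$-action on $Z$ always means the complexified lift of an effective
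conformal $U(1)$-action on $M$. It lifts to $F$, compatibly with $2F=-K_Z$.
A function $\varphi$ has weight $w$ if $\varphi(tz)=t^w\varphi(z)$. An orbit
{\em starts} at its limit for $t\to0$ and {\em ends} at its limit for
$t\to\infty$. We put $R_m=H^0(Z,mF)^{\Cs}$, and write $\chi^w$ for the weight $w$
part of an equivariant Euler characteristic.

\section{Fixed points and invariant sections}

In Sections 2--4, $Z$ is a Moishezon twistor space with $\Cs$-action.
By Campana \cite{C91}, $M$ is simply connected with definite intersection form,
and $H^1(\OO_Z)=0$. Conjugation of line bundles acts as $-1$ on
$H^2(M)\subset H^2(Z)$ and fixes $F$. Hence $D+\ol D\in|(\deg D)F|$ for every
effective divisor $D$. If $D$ is invariant, a section $s_D$ defining $D+\ol D$ is
an eigenvector of $\Cs$. Since $\sigma$ reverses weights, we have
\begin{equation}\label{sD}
s_D\in R_{\deg D}.
\end{equation}

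The bundle $F$ is big, so the action is algebraic. In particular every orbit has
both limits. Let $\K$ be the field of invariant meromorphic functions. It has
transcendence degree two, and it separates general orbits by Rosenlicht's
theorem. Moreover $\mathbf C(Z)=\K(\theta)$ for a function $\theta$ of weight one.

A fixed point $p\in Z$ is an invariant complex structure on the tangent space at
a fixed point of $M$. Let $u,v$ be the weights on that space. They are coprime,
and the weight along the twistor line is $u+v$. So there are local coordinates
at $p$ with the pairwise coprime weights $(u,v,u+v)$. In these coordinates
{\em invariant sections of $mF$ are functions of weight $m(u+v)$}. We call $u+v$
the weight of $F$ at $p$. There are the following kinds of fixed points.
\begin{itemize}
\item {\em Sources}, with $u,v\ge0$, and {\em sinks}, with $u,v\le0$. A connected
component of sources is a point, or a curve with weights $(0,1,1)$. Such a curve
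covers a fixed surface in the simply connected manifold $M$. This surface is a
sphere, so the curve is rational.
\item Points with coordinates $(x,y,z)$ of weights $(-k,l,l-k)$, where $k,l\ge1$.
We call them {\em rising}, {\em neutral} or {\em falling} according as $l>k$,
$l=k=1$ or $l<k$. A rising point with $k=1$ is called a {\em gate}.
\end{itemize}
Exactly one non-trivial orbit ends at a rising or neutral point, and exactly one
starts at a falling or neutral point. For dimension reasons a general orbit
starts at a source.

No element $t\ne1$ fixes a divisor pointwise. Indeed such a divisor would contain
a $\Cs$-fixed point, and two of the weights there would have a common factor.

\begin{prop}\label{prop-val}
Let $D$ be an invariant prime divisor.
(i) Some function $\theta_D$ of weight one is a unit along $D$. The restriction
of $\ord_D$ to $\K$ has value group $\mathbf Z$. Its residue field is
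$\mathbf C(D)^{\Cs}$, which has transcendence degree one.
(ii) For some $m$, there are two elements of $R_m$ whose restrictions to $D$ are
linearly independent.
(iii) For some $m$, the system $|R_m|$ has no fixed component and the ratios of
elements of $R_m$ generate $\K$.
\end{prop}

\pf
Since $\ord_D$ is invariant, we have
\begin{equation}\label{mono}
\ord_D\sum a_i\theta^i=\min_i\,(\ord_Da_i+i\ord_D\theta)\qquad(a_i\in\K).
\end{equation}
Hence $\mathbf C(D)$ is generated by the restrictions of units of the form
$a\theta^i$. The action on $D$ is effective, so the weights of these units
generate $\mathbf Z$. This gives $\theta_D$. The rest of (i) follows from
\eqref{mono} with $\theta_D$ in place of $\theta$.

By (i) and the approximation theorem for valuations, there is $\varphi\in\K$ which
is regular along both $D$ and $\ol D$ and is non-constant on $D$. Let $D'$ be
its polar divisor. Then $D\not\subset D'+\ol{D'}$, so $s_{D'}$ and
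$\varphi s_{D'}$ are as required in (ii). In the same way every element of $\K$
is a ratio of two elements of some $R_m$. Together with (ii) this gives (iii).
\proofend

\section{Existence of an invariant fundamental divisor}

We call an orbit {\em heavy} if its stabilizer is trivial and it has the
following property. There are an integer $l\ge2$ and coordinates $(y,z)$ on a
small disc transversal to the orbit such that, for every $m$, the restriction of
any element of $R_m$ involves only monomials $y^bz^c$ with
\begin{equation}\label{heavy}
lb+(l-1)c\ge m(l-1).
\end{equation}
Elements of $R_m$ then have multiplicity at least $m(l-1)/l\ge m/2$ along the
orbit. By Prop.\,\ref{prop-val} (iii) there are only finitely many heavy orbits.

\begin{lemma}\label{lem-heavy}
(i) The orbit ending at a gate is heavy.
(ii) If a heavy orbit starts at a neutral point, then the orbit ending at that
point is heavy.
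(iii) No heavy orbit starts at a rising point.
\end{lemma}

\pf
At a gate, invariant sections are series in the monomials $x^ay^bz^c$ with
$lb+(l-1)c=m(l-1)+a$. This gives (i). At a neutral point they are functions of
$(xy,z)$. Thus they have the same expression on the discs $\{x=\varepsilon\}$
and $\{y=\varepsilon\}$, which gives (ii).

Suppose that a heavy orbit $O$ starts at a rising point with weights
$(-k,l,l-k)$. Then $O$ lies locally in $\{x=0\}$. It is not the $y$-axis, since
$l\ge2$ and $O$ has trivial stabilizer. The function $\zeta=y^{l-k}/z^l$ has a
constant value $\zeta_0$ on $O$, and it is a submersion along $O$. (If $O$ is the
$z$-axis, then $l-k=1$.) The restriction of an element of $R_m$ to $\{x=0\}$ has
the form $z^mg(\zeta)$, where $g$ is a polynomial of degree at most $m/l\le m/2$.
But $g$ vanishes to order at least $m/2$ at $\zeta_0$. So for every $m$ these
restrictions span a space of dimension at most one.

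Taking $m$ with $\dim R_m\ge2$, we see that some non-zero element of $R_m$
vanishes on the germ $\{x=0\}$. Hence this germ is a branch of an invariant prime
divisor. That divisor violates Prop.\,\ref{prop-val} (ii).
\proofend

Now take a gate, and follow backward the orbit that ends there. Whenever we
reach a neutral point, we continue with the orbit ending at that point. All
orbits so obtained are heavy. None occurs twice, and none is obtained from two
different gates, because each of them determines its forward continuation up to
the gate. By Lemma \ref{lem-heavy}, the process therefore stops at a source or
at a falling point. In the latter case we call the union of the closures of
these orbits a {\em bridge}. A bridge is a nodal chain of smooth rational
curves, and distinct bridges are disjoint. Let $W$ be the union of all bridges.

For a connected component $\Sigma$ of sources, let $r_\Sigma$ be the number of
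gates for which the process stops at $\Sigma$. Put $e_\Sigma=4$ if $\Sigma$ is a
curve. If $\Sigma$ is a point with weights $(u,v,u+v)$, let $e_\Sigma$ be the
number of monomials of weight $u+v$. This equals $2$, $3$ or $4$ according as
none, one or both of $u,v$ are equal to $1$.

\begin{prop}\label{prop-count}
We have $\dim R_1\ge\sum_\Sigma(e_\Sigma-r_\Sigma)$.
\end{prop}

\pf
We apply the holomorphic Lefschetz formula \cite{AS68} to $F$, expand each local
term as a Laurent series at $t=0$, and take constant terms. An isolated fixed
point contributes
$$
\frac{t^{-(u+v)}}{(1-t^u)(1-t^v)(1-t^{u+v})}.
$$
At a source the constant term is $e_\Sigma$. At a rising point it is minus the
number of solutions of
$$
ka+lb+(l-k)c=l-k,\qquad a\ge1,\quad b,c\ge0.
$$
A solution has $b=c=0$, and it exists exactly when $k=1$. For falling points,
sinks, and curves of neutral points or of sinks, only positive powers of $t$
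occur. A curve $\Sigma$ of sources with normal bundle $N$ contributes
$\chi(\Sigma,F\otimes N^\vee)$. This equals $4$, since $\deg N=2F\cdot\Sigma-2$.
Thus
\begin{equation}\label{lef}
\chi^0(F)=\sum_\Sigma e_\Sigma-\#\{\text{gates}\}.
\end{equation}

Consider an equivariant line bundle on $\CP^1$ with the standard action, having
weight $w_0$ at the starting point and $w_1$ at the end. The same formula gives
\begin{equation}\label{P1}
\chi^0=[w_0\ge0]-[w_1\ge1],
\end{equation}
where a bracket is $1$ if its condition holds and $0$ otherwise. Along a bridge,
the weight of $F$ is negative at the first point, zero at the nodes, and positive
at the last point. Adding \eqref{P1} over the components and subtracting one for
each node, we get $\chi^0=-1$ on every bridge. With \eqref{lef} this yields
$$
\chi^0(F\otimes\I_W)=\sum_\Sigma(e_\Sigma-r_\Sigma).
$$
It therefore suffices to show $H^2(F\otimes\I_W)=0$.

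Take $m$ as in Prop.\,\ref{prop-val} (iii). Let $\mu:Z'\to Z$ be a log resolution
of $|R_m|$ with $Z'$ projective. Write $\mu^*(mF)=A+N$, where $N$ is the fixed part
and $A$ is the class of the free part. Consider the multiplier ideal
$$
\mathscr J=\mu_*\OO\big(K_{Z'/Z}-\lfloor(3/m)N\rfloor\big),
$$
and put $G=3\mu^*F-\lfloor(3/m)N\rfloor$. As $F=K_Z+3F$, local vanishing
\cite[Theorem 9.4.1]{Laz} and Serre duality give
$$
H^2(F\otimes\mathscr J)\simeq H^2(K_{Z'}+G)\simeq H^1(-G)^\vee.
$$
Numerically, $G$ is the sum of $(3/m)A$ and a simple normal crossing divisor with
coefficients in $[0,1)$. The map defined by $|R_m|$ has 2-dimensional image. So
$A$ is nef and big on a general, sufficiently ample surface $H\subset Z'$, and
the Kawamata--Viehweg theorem gives $H^1(H,-G)=0$. Since also $H^1(-G-H)=0$, we
obtain $H^1(-G)=0$. Hence $H^2(F\otimes\mathscr J)=0$.

Near a general point of a heavy orbit, let $\nu$ be the monomial valuation with
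$\nu(y)=l$ and $\nu(z)=l-1$. Its log discrepancy is $2l-1$. By \eqref{heavy},
every local section $f$ of $\mathscr J$ satisfies
$$
\nu(f)>3(l-1)-(2l-1)=l-2\ge0.
$$
So $f$ vanishes on the orbit, and $\mathscr J\subset\I_W$. The quotient
$\I_W/\mathscr J$ is supported in the base locus of $|R_m|$, which has dimension
at most one. Hence $H^2(F\otimes\I_W)=0$.
\proofend

Let $E$ be the space of non-trivial orbits starting at $\Sigma$. If $\Sigma$ is a
point, then $E=\mathbf P(u,v,u+v)$, and we put $F_E=\OO(u+v)$. If $\Sigma$ is a
curve, equivariant changes of local coordinates are linear in the normal
directions. Hence $E$ is the bundle of lines in $N$, and we put
$F_E=\OO_E(1)\otimes F$. In both cases elements of $R_m$ are sections of $mF_E$.
Since $\K$ separates general orbits, we have
\begin{equation}\label{KE}
\K=\mathbf C(E).
\end{equation}

\begin{prop}\label{prop-source}
We have $r_\Sigma<2F_E^2\le e_\Sigma$.
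\end{prop}

\pf
If $\Sigma$ is a point, then $F_E^2=1/u+1/v$. If it is a curve, then $2F_E=-K_E$
and $F_E^2=2$. This proves the second inequality.

Take $m$ as in Prop.\,\ref{prop-val} (iii). Two general elements of $R_m$ define
curves on $E$ with no common component, and these curves meet outside the base
points. The $r_\Sigma$ heavy orbits in question have trivial stabilizer, so they
are distinct smooth points of $E$. By \eqref{heavy}, the local intersection number
at each of them is at least
$$
\frac{m^2(l-1)^2}{l(l-1)}\ge\frac{m^2}2.
$$
Therefore $m^2F_E^2>r_\Sigma m^2/2$.
\proofend

These two propositions show that $R_1\ne0$. To find an irreducible divisor we use
an elementary description of invariant sections on a surface.

Let $X$ be a smooth rational surface with an effective $\Cs$-action, generated by
a vector field $V$. Let $C\simeq\CP^1$ be the curve with function field
$\mathbf C(X)^{\Cs}$. Every invariant meromorphic section of $-mK_X$ has the form
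$\tau\otimes V^m$, where $\tau$ is a meromorphic section of $-mK_C$. A pointwise
fixed curve maps isomorphically to $C$, and the section has order $m$ along it.
An orbit over $c\in C$ with stabilizer of order $k$ has multiplicity $k$ in its
fiber. So the order of the section along this orbit is
\begin{equation}\label{order}
k\ord_c\tau-m(k-1).
\end{equation}
Let $k_c$ be the largest $k$ that occurs over $c$, and put
$B_X=\sum_c(1-1/k_c)\,c$. Then the section is holomorphic if and only if
$\operatorname{div}\tau\ge mB_X$.

\begin{thm}\label{thm-1}
Every Moishezon twistor space with $\Cs$-action has a real, invariant,
irreducible fundamental divisor.
\end{thm}

\pf
As $R_1\neq0$, there is a real invariant fundamental divisor. Suppose that it is
reducible. Then it is $D+\ol D$, where $D$ and $\ol D$ are smooth rational
surfaces meeting transversally along a twistor line $L$ \cite[\S1]{P92}.
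By adjunction, $F|_D=-(K_D+L)$ and $F|_L=-K_L$ equivariantly. We claim that some
non-zero real invariant section of $F|_L$ extends to an invariant section of
$F|_D$. We apply the above description to $X=D$.

First let $L$ be the closure of an orbit over $c_0\in C$. By \eqref{order},
invariant sections of $mF|_D$ correspond to those $\tau$ with
$\ord_{c_0}\tau\ge m$ and $\operatorname{div}\tau\ge mB_D$. By
Prop.\,\ref{prop-val} (ii) there are two independent ones for some $m$. Hence
$k_c>1$ for at most one $c\ne c_0$. Choose a vector field $\tau$ with two simple
zeros, one at $c_0$ and the other at this $c$ if it exists. It gives a section of
$F|_D$ which is not identically zero on $L$. The invariant sections of $-K_L$
form a line, so a multiple of the restriction is real.

Next let $L$ be pointwise fixed. Then $L\simeq C$, and restriction to $L$ sends
the section given by $\tau$ to $\pm\tau$. Thus the restrictions to $L$ of all
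elements of $R_m$ vanish to order at least $m/2$ at each $c$ with $k_c>1$. By
reality they do so at $\ol c$ as well. They have degree $2m$, and for some $m$ two
of them are independent. So there are fewer than four such points, and they lie
in one conjugate pair. A real vector field $\tau$ vanishing on this pair proves
the claim.

The extension and its conjugate glue to a non-zero invariant section of $F$ on
$D+\ol D$. As $H^1(\OO_Z)=0$, it follows that $\dim R_1\ge2$. The system $|R_1|$
has no fixed component, since a non-zero real effective divisor has degree at
least two. Its real members are Zariski dense. So by Bertini's theorem, either a
real member is irreducible, or $|R_1|$ is composed with a pencil of divisors of
degree one. In the latter case $F$ is divisible by two, so $M$ is spin. Then
$b_2(M)=0$ by Donaldson's theorem, and $Z=\CP^3$. There the circle lies in a
2-torus of conformal transformations, which preserves a smooth real quadric.
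\proofend

\section{Defining equations of the minitwistor spaces and the conic bundles}

Let $S=\{s=0\}$ be any divisor as in Theorem \ref{thm-1}. By \cite{PP94} and
\cite[Lemma 3.3]{Kr98}, it is a smooth rational surface, and it has a real
morphism $\psi:S\to\CP^1$ whose real fibers form a circle and are exactly the
twistor lines in $S$. We first construct the minitwistor space.

\begin{prop}\label{prop-T}
There is a normal projective surface $\T$ with function field $\K$ and with a
real structure, such that the following hold.
(i) The prime divisors of $\T$ are exactly the images of the invariant prime
divisors of $Z$.
(ii) Over a prime divisor $P\subset\T$ there is either one such divisor, or a
conjugate pair. In the second case $P$ is real.
(iii) The image $C$ of $S$ is a real, smooth, rational, ample curve, and
$K_\T\sim-2C$.
(iv) $R_m=H^0(\T,mC)$ and $H^1(\T,mC)=0$ for $m\ge-1$. In particular
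$\T=\operatorname{Proj}R$.
\end{prop}

\pf
By Prop.\,\ref{prop-val} (i), each invariant prime divisor induces a divisorial
valuation of $\K$. Let $\mathscr P$ be the set of these valuations. On any smooth
projective model of $\K$, it differs from the set of curves by finitely many
elements. After blowing up, we get a model $X$ on which every element of
$\mathscr P$ is a curve. Let $N$ be the union of the finitely many other curves.

The indeterminacy locus of $Z\dashrightarrow X$ and the inverse image of $N$ have
dimension at most one, so a general twistor line avoids them. Its image
$\ell\subset X$ is disjoint from $N$. It meets every curve of $\mathscr P$,
because divisors on $Z$ have positive degree. In particular $\ell$ is itself a
curve of $\mathscr P$, and it meets the image of another general twistor line.
Hence $\ell^2>0$, and $N$ is negative definite by the Hodge index theorem. By
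Grauert's theorem we may contract $N$ to obtain a normal Moishezon surface $\T$
satisfying (i). As $\sigma$ preserves $\mathscr P$, it induces a real structure
on $\T$.

Write the invariant meromorphic 3-form $s^{-2}$ as $\omega\wedge d\theta/\theta$,
where $\omega$ is a meromorphic 2-form on $\T$. This expression is unchanged if
$\theta$ is replaced by $\theta_D$. So Prop.\,\ref{prop-val} (i) gives
$\ord_D(s^{-2})=\ord_P\omega$ whenever $D$ lies over $P$. Thus
$\operatorname{div}\omega=-2C$, and $S$ is the only divisor over $C$. Invariant
meromorphic sections have poles only along invariant divisors, so
$\varphi\mapsto\varphi s^m$ identifies $H^0(\T,mC)$ with $R_m$. In particular, an
element of $R_m$ has the same order along all divisors over a given $P$. Applying
this to the section $s_D$ of \eqref{sD}, we get (ii).

By Prop.\,\ref{prop-val} (ii), for every curve $P$ some member of some $|mC|$
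meets $P$ without containing it. Hence $C\cdot P>0$ in Mumford's intersection
theory, and in particular $C^2>0$. Sakai's vanishing theorem
\cite[Theorem 5.1]{S84} states that $H^i(K+\lceil A\rceil)=0$ for $i>0$, if $A$ is a
nef $\mathbf Q$-divisor with $A^2>0$ on a normal Moishezon surface. As
$mC\sim K_\T+(m+2)C$, we obtain $H^i(\T,mC)=0$ for $i>0$ and $m\ge-1$.

The cases $m=0,-1$ give $H^1(\OO_C)=0$, so $C\simeq\CP^1$. The surface $X$ is
rational by \eqref{KE}, and $H^2(\OO_\T)=0$. So the Leray spectral sequence shows
that $\T$ has rational singularities. Hence $C$ is $\mathbf Q$-Cartier, and it is
ample by the Nakai--Moishezon criterion.
\proofend

Adjunction on a normal surface gives $(K_\T+C)|_C=K_C+\Delta$, where the effective
$\mathbf Q$-divisor $\Delta$ is the different. We use the following standard fact
\cite[Chapters 16, 17]{K92}. At a point where the coefficient of $\Delta$ is less
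than one, $(\T,C)$ is locally the quotient of $(\mathbf C^2,\text{an axis})$ by a
cyclic group acting freely off the origin. If the group has order $k$, the
coefficient is $1-1/k$. We call $k$ the order of the point.

\begin{prop}\label{prop-orb}
We have $\Delta\ge B_S$, and all coefficients of $\Delta$ are less than one. The
orders of the points of $\Delta$ are $(k,k)$ with $k\ge1$, or $(2,2,k)$ with
$k\ge2$, or $(3,3,2)$.
\end{prop}

\pf
The divisor $\Delta$ is real, and $\deg\Delta=2-C^2<2$. By Prop.\,\ref{prop-val}
(i), $C$ is the quotient curve of $S$. Take $m>0$ such that $mC$ is Cartier.
By Prop.\,\ref{prop-T} (iv), the restriction
$$
R_m=H^0\big(\T,-m(K_\T+C)\big)\lra H^0\big(C,-m(K_C+\Delta)\big)
$$
is surjective. Taking residues in $s^{-2}=\omega\wedge d\theta/\theta$, we see
that an element with image $\tau$ restricts on $S$ to $\pm\tau\otimes V^m$.
The common zero divisor of these $\tau$, as sections of $-mK_C$, is exactly
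$m\Delta$. Hence $\Delta\ge B_S$. Moreover, by \eqref{order}, if an element of
$R_m$ is not identically zero on an orbit in $S$ with trivial stabilizer, then
the point of $C$ under this orbit is not in $\Delta$.

The group $\Cs$ acts on the base of $\psi$ with some weight $\pm a$, where $a\ge0$.

Suppose $a=0$. Then $C$ is the base of $\psi$, and its real points correspond to a
circle of invariant twistor lines. These lie over a fixed surface of $M$. So each
such line $L$ is the closure of an orbit with trivial stabilizer starting at a
source, and it defines a point $e\in E$. By \eqref{KE} there is a non-constant
$\varphi\in\K$ which is regular at $e$. Its polar divisor $D$ on $Z$ does not
contain $L$, and neither does $\ol D$. Thus $s_D$ is not identically zero on $L$.
It follows that $\Delta$ contains no real point.

Suppose $a\ge1$, and let $L\subset S$ be a twistor line. Its translates are dense
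in $S$. Its stabilizer is the group $\mu_a$ of $a$-th roots of unity, which acts
faithfully on $L$. So $C=L/\mu_a$, compatibly with the real structures. If $a=1$,
then $C$ has no real point. If $a\ge2$, the two fixed points of $\mu_a$ on $L$ give
a conjugate pair of points of $C$. At these points $B_S$, and hence $\Delta$, has
coefficient at least $1/2$.

As $\deg\Delta<2$, it follows in every case that all coefficients are less than
one. So the non-zero coefficients are at least $1/2$, and $\Delta$ has at most
three points. If none of them is real, the orders are $(k,k)$, where $k=1$ means
$\Delta=0$. Otherwise $a\ge2$, and the orders are $(k',k',k)$ with $k,k'\ge2$ and
$2/k'+1/k>1$. Then either $k'=2$, or $(k',k)=(3,2)$.
\proofend

\begin{thm}\label{thm-2}
For every Moishezon twistor space with $\Cs$-action, the ring
$R=\bigoplus_mH^0(mF)^{\Cs}$ is generated by four homogeneous elements $s,z,y,x$
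with a single relation. The degrees and the relation are given by one of the
three lines of \eqref{ADE}. We have $\dim R_1\ge2$ in type $A$, and $\dim R_1=1$
in types $D$ and $E_6$.
\end{thm}

\pf
At a point of order $k$, let $w$ be a coordinate on the axis covering $C$. Local
sections of $-m(K_\T+C)$ restrict onto the invariant pluri-vector fields
$f(w)\partial_w^m$. In terms of the coordinate $w^k$, these are the pluri-vector
fields vanishing to order at least $m(1-1/k)$. So Prop.\,\ref{prop-T} (iv) gives
$$
R/sR\simeq\bigoplus_{m\ge0}H^0\big(C,\lfloor-m(K_C+\Delta)\rfloor\big).
$$
By Prop.\,\ref{prop-orb}, $(C,\Delta)$ is the quotient of $\CP^1$ by a cyclic,
dihedral or tetrahedral group $G$. Hence this ring is
$\bigoplus_mH^0(\CP^1,\OO(2m))^G$. By Klein's description of these invariants, it
has generators $z,y,x$ of degrees $(1,k,k)$, $(2,k,k+1)$ or $(3,4,6)$, with the
respective relation
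$$
xy=z^{2k},\qquad x^2+zy^2=z^{k+1},\qquad x^2+y^3=z^4.
$$
Lifts of $z,y,x$, together with $s$, generate the 3-dimensional domain $R$. So $R$
has a single relation, which reduces to Klein's modulo $s$.

It remains to make homogeneous changes of the generators. In type $A$,
translations of $x$ and $y$ remove the other terms containing $x$ or $y$. In type
$D$, we complete the square in $x$. We then translate $z$ so that the coefficient
of $y^2$ is $z$, and translate $y$ so that the coefficient of $y$ does not involve
$z$. In type $E_6$, we complete the square in $x$ and the cube in $y$. The
monomials that remain are those in \eqref{ADE}.
\proofend

\begin{thm}\label{thm-3}
There are real prime divisors $P_j=\{p_j=0\}$ on $\T$, positive integers $d_j$,
and Weil divisors $H^\pm$ with $H^+-H^-=\sum d_jP_j$, with the following property.
Outside subsets of codimension at least two, $Z$ is equivariantly isomorphic to
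the threefold
\begin{equation}\label{conic}
\xi\eta=\prod_jp_j^{d_j},\qquad \xi\in\OO(-H^-),\quad\eta\in\OO(H^+),
\end{equation}
over the smooth locus of $\T$. Here $\xi$ and $\eta$ have weights $1$ and $-1$.
\end{thm}

\pf
By \eqref{mono}, an invariant prime divisor $D$ is determined by its image $P$ and
the integer $\ord_D\theta$. By Prop.\,\ref{prop-T} (ii), the values that occur over
$P$ are two integers $h_P^-\le h_P^+$, which are equal unless $P$ is real. They
vanish for almost all $P$. Put $H^\pm=\sum h_P^\pm P$.

If $p$ is a local equation of $P$, the functions $\xi=p^{-h_P^-}\theta$ and
$\eta=p^{h_P^+}\theta^{-1}$ identify $\K(\theta)$ with the function field of the
normal threefold \eqref{conic}. Its prime divisors over $P$ are then exactly the
valuations \eqref{mono} with $\ord\theta=h_P^\pm$. On both threefolds, the
non-invariant prime divisors correspond to the closed points of
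$\operatorname{Spec}\K[\theta,\theta^{-1}]$. So the birational map is bijective
on prime divisors, which proves the theorem.
\proofend

\section{Existence, and comparison with the known twistor spaces}

\noindent{\bf (5.1)}
In this subsection we prepare for the construction of examples. By a {\em pair}
we mean a simply connected twistor space $Z$ with $\Cs$-action, not necessarily
Moishezon, satisfying $H^2(\Theta_Z(-F))=0$, together with a smooth real invariant
fundamental divisor $S$. The flag manifold $\mathbf F$ satisfies the cohomological
condition, since $H^1(\Omega^1_{\mathbf F}(-F))=0$ by Nakano's vanishing theorem.
We use the construction of Donaldson--Friedman \cite{DF89}, carried out with a
divisor as in \cite{Hon99} and with a group action as in \cite{PP95}.

\begin{prop}\label{prop-glue}
Let $(Z,S)$ be a pair over $M$, and let $p\in S$ be a fixed point whose twistor
line $L_p$ is not contained in $S$. Then there are pairs $(Z_t,S_t)$ over
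$M\#\CP^2$, converging to $(Z,S)$ away from $L_p$ as $t\to0$, such that $S_t$ is
the blow-up of $S$ at $p$ and $\ol p$ as a real $\Cs$-surface. The same holds
locally for real analytic families of pairs with fixed $S$.
\end{prop}

\pf
The point $p$ identifies a tangent space of $M$ with a unitary representation
$\mathbf C^2$ of $U(1)$. Regard $\CP^2$ as the one-point compactification of the
blow-up of this $\mathbf C^2$ at the origin, with reversed orientation. Then
$\mathbf F$ contains an invariant degree one divisor $D$ which is the union of
this blow-up and the twistor line $L'$ at infinity.

Blow up $Z$ along $L_p$ and $\mathbf F$ along $L'$. Gluing the exceptional
quadrics gives the Donaldson--Friedman space
$Z_0=\tilde Z\cup_Q\tilde{\mathbf F}$. The strict transforms of $S$, $D$ and $\ol D$
form a Cartier divisor $S_0$. Blow up $S\times\mathbf C$ at $(p,0)$ and
$(\ol p,0)$, and then along the strict transforms of $\{p,\ol p\}\times\mathbf C$.
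This gives a semistable family $\{S_t\}$ with central fiber $S_0$. After a
rescaling of $\mathbf C^2$, its log structure is the one induced from $Z_0$.

The obstructions to extending $\{S_t\}$ to a semistable smoothing of $Z_0$ lie in
$H^2(\Theta_{\log}(-S_0))$, where $\Theta_{\log}$ is the logarithmic tangent bundle
of $Z_0$ (cf.\,\cite{KN94}). On $\tilde{\mathbf F}$ we have $S_0=F-2Q$, so there is
an exact sequence
$$
0\to\Theta_{\tilde{\mathbf F}}(-\log Q)(Q-F)\to\Theta_{\log}(-S_0)\to
\Theta_{\tilde Z}(-\log Q)(-F)\to0.
$$
The derived direct image of the last term is the kernel of
$\Theta_Z(-F)\to N_{L_p}(-F)=\OO(-1)^{\oplus2}$, so its $H^2$ vanishes. The $H^2$
of the first term is dual to
$$
H^1\big(\Omega^1_{\tilde{\mathbf F}}(\log Q)(-F)\big)
=H^1\big(\Omega^1_{\mathbf F}(-F)\big)=0.
$$
Hence the space of such extensions is smooth over the $t$-line, also in the
presence of parameters. Passing to the fixed locus of the compact group generated
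by $U(1)$ and $\sigma$, we get a real equivariant smoothing. By \cite{DF89} its
fibers are twistor spaces for small $t>0$. The divisor $S_t$ is real of degree two,
so it is fundamental. Finally $H^2(\Theta_{Z_t}(-F))=0$ by semicontinuity.
\proofend

For a pair $(Z,S)$, the sequence $0\to\Theta_S\to\Theta_Z|_S\to-K_S\to0$ has an
extension class $\kappa\in H^1(\Theta_S\otimes K_S)=H^1(\Omega^1_S)$. It is defined
up to a constant factor, and it has the following two properties.
\begin{itemize}
\item For a smooth rational curve $\Gamma\subset S$, the number
$\kappa\cdot\Gamma\in H^1(K_\Gamma)$ is the extension class of
$0\to N_{\Gamma/S}\to N_{\Gamma/Z}\to F|_\Gamma\to0$. In particular
$\kappa\cdot L\ne0$ for a twistor line $L\subset S$. We normalize $\kappa$ by
$\kappa\cdot L=1$. Then it takes real values on real divisor classes.
\item We have $\kappa\cdot K_S=0$. Indeed this product is the obstruction to
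extending $K_S$ to the first neighborhood of $S$, and $-F$ is such an extension.
\end{itemize}
In Prop.\,\ref{prop-glue}, {\em $\kappa_t\cdot\Gamma$ tends to $\kappa\cdot\Gamma$ if
$\Gamma$ avoids $p$ and $\ol p$}. To see this, note that on the family $\{S_t\}$ the
bundle $N_{S_t}\otimes K_{S_t}$ is trivial for $t\ne0$. It is therefore represented
by a divisor supported on $D\cup\ol D$. So the isomorphisms
$N_{S_t}\simeq-K_{S_t}$ can be chosen to converge near $\Gamma$ and $L$.

We now compute $\kappa$ on $\mathbf F=\{\sum x_i\xi_i=0\}\subset\CP^2\times\CP^2$.
Take $s=x_1\xi_1+c\,x_2\xi_2$ with $0<c<1$, and put $s'=x_2\xi_2$. Then $S=\{s=0\}$
is the toric del Pezzo surface of degree six, and $s'|_S$ defines its hexagon. The
sections $s'-\lambda s$ with
$$
\lambda=-1/(1-c),\quad 0,\quad 1/c
$$
are multiples of $x_3\xi_3$, $x_2\xi_2$ and $x_1\xi_1$. Each of them is singular at
two opposite vertices.

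On a side $\Gamma$, the conormal sequence twisted by $F$ is
$0\to\OO\to N_{\Gamma/\mathbf F}^\vee\otimes F\to\Theta_\Gamma\to0$. The subbundle
is generated by $ds$, and $ds'$ maps to $w\partial_w$. Here $w$ is a toric
coordinate following a cyclic orientation of the hexagon, and we omit a constant
common to all sides. At a vertex with value $\lambda$, a local splitting is
$(ds'-\lambda\,ds)/(w\partial_w)$. So, up to a common factor, $\kappa\cdot\Gamma$
is the difference of the values of $\lambda$ at the two ends of $\Gamma$. The three
pairs of opposite sides thus have values proportional to $c$, $1-c$ and $-1$.

The twistor line over $(\sqrt{1-c}:0:-\sqrt c)$ lies in $S$. It meets the side
$\{x=(0:1:0)\}$, which belongs to the third pair. Hence the first two pairs make up
the reducible fibers of $\psi$, and the normalized values are exactly $c$, $1-c$
and $-1$.

\bigskip\noindent{\bf (5.2)}
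We can now show that no type can be removed from Theorem \ref{thm-2}.

\begin{thm}\label{thm-4}
Type $D$ occurs on $4\CP^2$. Type $E_6$ occurs on $n\CP^2$ for every $n\ge5$.
\end{thm}

\pf
Contract the two sides of the hexagon with value $1-c$. This exhibits
$S\subset\mathbf F$ as the blow-up of $\CP^1\times\CP^1$ at $p_1=(0,0)$ and
$\ol p_1$. We choose coordinates $(u,v)$ such that $\psi=u$ and
$\sigma(u,v)=(1/\ol u,-1/\ol v)$. The strict transforms $L_0,L_\infty$ of $\{u=0\}$
and $\{u=\infty\}$ have $\kappa\cdot L_0=\kappa\cdot L_\infty=c$. We shall apply
Prop.\,\ref{prop-glue} at points $p_2,p_3,\dots$ lying over $p_1$. These points are
not on twistor lines in $S$. We write $E_i$ for the exceptional curve of $p_i$.

\medskip
{\em Type $E_6$.} Choose the circle for which $(u,v)$ have weights $(2,3)$. Let
$\Gamma$ be the strict transform of the real curve $\{u^3=v^2\}$. Let
$p_2,\dots,p_5$ be the successive points of $\Gamma$ infinitely near to $p_1$; all
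of them are fixed. On the resulting surface, $E_3$ and $\ol E_3$ are pointwise fixed,
with normal weights $1$ and $-1$. The quotient map has three reducible fibers. They
are chains from $E_3$ to $\ol E_3$ whose components have stabilizers of orders
\begin{equation}\label{chains}
(1,3,2,1),\qquad(1,2,3,1),\qquad(1,2,1,2,1).
\end{equation}
The middle component of the last chain is $\Gamma$. The curve $\{u^3=v^2\}$ has
multiplicity two at $p_1$ and one at $p_2,\dots,p_5$. Hence
\begin{equation}\label{Gamma}
\Gamma\cdot L=2,\qquad \Gamma^2=-4,\qquad\Gamma+K_S\sim L_0+L_\infty-L.
\end{equation}

On $\mathbf F$, the function $\kappa\cdot(L_0+L_\infty-L)=2c-1$ changes sign at
$c=1/2$. Apply Prop.\,\ref{prop-glue} at $p_2$ to the family near this value, and
fix a small $t$. The curves $L_0$ and $L_\infty$ avoid $p_2$ and $\ol p_2$. So the
corresponding real analytic function on the new family again changes sign at some
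parameter. Repeat this at $p_3,p_4,p_5$. By \eqref{Gamma} we obtain a family of pairs
over $5\CP^2$ in which $\kappa\cdot\Gamma$ changes sign. This property is kept under
$n-5$ further applications at general points of $E_3$. Hence there is a pair
$(Z,S)$ over $n\CP^2$ with $\kappa\cdot\Gamma=0$. We show that this $Z$ is Moishezon.

The normal sequence of $\Gamma$ splits, and by averaging it splits equivariantly.
Take local equations $y,z$ of $\Gamma$ such that $y$ defines $S$ and $dz$ spans the
complementary summand of the conormal bundle. The ideals
$\I_m=(y^az^b\mid a+2b\ge m)$ are well defined and invariant, and there are exact
sequences
\begin{equation}\label{seq}
0\to(m-1)F\otimes\I_{m-1}\to mF\otimes\I_m\to
\OO_S\big(-mK_S-\lceil m/2\rceil\Gamma\big)\to0.
\end{equation}
The last term has $H^2=0$, since its Serre dual has negative degree on $L$. So
$h^2(mF\otimes\I_m)$ is bounded.

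Fix a weight $w$, and compute $\chi^w(S,-mK_S)$ as in Prop.\,\ref{prop-count}. The
curve $E_3$ contributes $2m+O(1)$. A fixed point with weights $(-k,l)$ contributes
$-m(1/k-1/l)+O(1)$ if $l>k$. All other contributions are $O(1)$. By \eqref{chains},
$$
\chi^w(S,-mK_S)=\Big(2-\frac23-\frac23-1\Big)m+O(1)=-\frac m3+O(1).
$$
The bundle $(-mK_S-j\Gamma)|_\Gamma$ has weight $-(m-2j)$ at the starting point and
$m-2j$ at the end. By \eqref{P1}, it has $\chi^w=-1$ for all but a bounded number of
the $j$ with $0\le j<m/2$. So the last term of \eqref{seq} has
$$
\chi^w=-\frac m3+\frac m2+O(1)=\frac m6+O(1).
$$
Summing over $m$, we see that the weight $w$ part of $H^0(mF)$ has dimension at
least $m^2/12-O(m)$. The case $w=0$ gives two algebraically independent invariant
functions. The case $w=1$ then gives a function of weight one, which is
transcendental over them. Thus $Z$ is Moishezon.

By \eqref{chains}, $B_S$ has the coefficients $2/3$, $2/3$ and $1/2$. So the type is
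$E_6$ by Prop.\,\ref{prop-orb}.

\medskip
{\em Type $D$.} Choose instead the weights $(2,1)$ and the curve $\Gamma=\{u=v^2\}$.
Let $p_2,p_3,p_4$ be the successive points of $\Gamma$ infinitely near to $p_1$. We
get a pair over $4\CP^2$ with $-K_S\sim\Gamma+L$ and $F\cdot\Gamma=-2$. A twistor
space over $n\CP^2$ with an irreducible fundamental divisor is of positive type
\cite[Prop.\,2.4]{Kr99}. Over $4\CP^2$, such a space is Moishezon if $F$ is not nef
\cite{Kr98}. So $Z$ is Moishezon.

The curves $\{v=0\}$, $\{v=\infty\}$ and $E_4$ have stabilizers of order two, and they
lie over distinct points of $C$. So the type is not $A$, and $\dim R_1=1$. On the other
hand $h^0(F)=1+h^0(-K_S)\ge3$. Hence $F$ has an eigensection $s'$ of non-zero weight.
Then $s'\ol{s'}$ and $s^2$ are independent elements of $R_2$, which excludes $E_6$.
\proofend

\noindent{\bf (5.3)}
We finish by placing the known spaces in this picture. For LeBrun twistor spaces,
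$\T$ has type $A_1$, and \eqref{conic} is the affine part of the conic bundle of
\cite{LB91}. The quartic surface of \cite{Hon09} is the surface
$$
xy=sz(s-z)(s+\alpha z)\quad\text{in }\mathbf P(1,1,2,2)
$$
of type $A_3$, embedded in $\CP^4$ by $R_2$. Every space of type $A$ has a pencil of
fundamental divisors, so it falls under the classification of
\cite{P92,CK98,Kr99,Hon23}.

The spaces of type $E_6$ in Theorem \ref{thm-4} lie outside that classification.
By \eqref{Gamma}, any anticanonical curve on $S$ would contain $\Gamma$. But
$-K_S-\Gamma$ has degree $-1$ on the moving curves $\{v=\text{const}\}$. Hence
$|-K_S|$ is empty and $|F|=\{S\}$.

Theorem \ref{thm-1} also has a meaning for the metrics. By Pontecorvo
\cite{Pon92}, a real fundamental divisor determines a scalar-flat K\"ahler metric
in the conformal class, away from the twistor lines that it contains. So every
self-dual metric with $U(1)$-symmetry and Moishezon twistor space is conformal, on
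the complement of a circle, to an invariant scalar-flat K\"ahler metric.

Two questions are not answered here. We have not determined which coefficients in
\eqref{ADE} and \eqref{conic}, or which values of $k$ in type $D$, come from twistor
spaces. Also, our proof of Theorem \ref{thm-1} depends on the action, and it remains
open whether a Moishezon twistor space without symmetry must have a fundamental
divisor.

\end{document}
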